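\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{$c_1$-cohomological rigidity for unimodular toric Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
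We prove that every $c_1$-preserving isomorphism between the integral cohomology rings of two unimodular toric Fano manifolds is induced by an isomorphism of toric varieties. This settles the $c_1$-cohomological rigidity conjecture for a class which contains the Fano Bott manifolds, the smooth Fano toric quiver varieties, and the toric Fano manifolds coming from directed graphs and posets. If one manifold is unimodular and has no curve of degree one, the other may be any toric Fano manifold.
\end{abstract}

\maketitle

\section{Introduction}

A smooth toric Fano variety, or \emph{toric Fano manifold}, is determined by the classes of its invariant prime divisors. The integral cohomology ring is generated by these classes, but it does not say which elements they are. Their sum is the first Chern class, and Cho, Lee, Masuda and Park conjectured that knowing this sum is enough.

\begin{conjecture}[\cite{CLMP1}]\label{conj}
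Two toric Fano manifolds are isomorphic as toric varieties whenever their integral cohomology rings admit a $c_1$-preserving graded isomorphism.
\end{conjecture}

The conjecture grew out of McDuff's question on the uniqueness of monotone toric structures \cite[Question~1.11]{McD}. It is also the monotone case of the symplectic cohomological rigidity problem studied by Pabiniak and Tolman \cite{PT}. It has been proved for Fano Bott manifolds \cite{CLMP1}, for Picard number two \cite{CLMP2}, and in dimension $n\le 4$ or for Picard number at least $2n-2$ \cite{HKM}. These proofs start from a tower of projective bundles or from a classification of the fans.

This paper treats a class for which neither is available. A toric Fano manifold of dimension $n$ is \emph{unimodular} if any $n$ linearly independent primitive ray generators of its fan form a lattice basis; see \cite{Tu}. The class contains
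\begin{itemize}
\item all Fano Bott manifolds (Example~\ref{ex});
\item the smooth toric quiver varieties with canonical weight \cite{AH};
\item the toric Fano manifolds associated with posets \cite{HH} and with directed graphs \cite{Hig}, among them all centrally symmetric and pseudo-symmetric ones.
\end{itemize}
There is no restriction on the dimension, the Picard number or the primitive collections. By the \emph{degree} of a curve we mean its anticanonical degree.

\begin{theorem}[Theorem~\ref{thm_body}]\label{thm_main}
Let $X$ be a unimodular toric Fano manifold, $Y$ a toric Fano manifold, and $\varphi\colon H^*(X;\Z)\to H^*(Y;\Z)$ a $c_1$-preserving graded ring isomorphism. Assume one of the following:
\begin{enumerate}
\item $Y$ is unimodular;
\item $X$ contains no curve of degree one;
\item $\varphi$ maps the ample cone of $X$ onto that of $Y$.
\end{enumerate}
Then $\varphi$ is induced by an isomorphism $Y\to X$ of toric varieties.
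\end{theorem}

The conclusion is stronger than the one conjectured, since $\varphi$ itself is realized. This gives the strong form of symplectic cohomological rigidity for our class.

\begin{corollary}
Let $(M_1,\omega_1)$ and $(M_2,\omega_2)$ be closed symplectic toric manifolds with $[\omega_i]=c_1(M_i)$ and with unimodular fans. Every graded isomorphism of their integral cohomology rings that carries $[\omega_1]$ to $[\omega_2]$ is induced by a symplectomorphism, which is equivariant up to an isomorphism of the tori.
\end{corollary}

\begin{proof}
Up to translation, the moment polytope of $M_i$ is the anticanonical polytope of a unimodular toric Fano manifold. Theorem~\ref{thm_main} gives a lattice isomorphism between the two polytopes which induces the given map. Delzant's theorem \cite{Del} lifts it to the manifolds.
\end{proof}

A related problem, due to Masuda and Suh \cite{MS}, omits $c_1$ and asks for a diffeomorphism. Its answer is negative for general toric manifolds \cite{FGIL}. It is positive for Fano Bott manifolds \cite{HK}, for toric Fano fourfolds \cite{HKM,Choi}, and for Fano generalized Bott manifolds with no $\PP^1$-stage \cite{HT}.

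Our proof compares $X$ and $Y$ by moving a divisor class away from $c_1$ and following the flips and contractions that occur. Most walls met on the way are visible in the cohomology ring, because the hard Lefschetz theorem fails on them. The idea of detecting extremal rays in this manner is due to Wi\'sniewski \cite{Wis}. It misses exactly the semismall walls, such as the blow-up of a center of codimension two, and these are the main difficulty. Such a wall splits the \emph{integral} cohomology as a module over the classes lying on the wall. We show in Theorem~\ref{thm_gap} that this splitting cannot come from a hyperplane that passes through the ample cone. The tools are the Hodge--Riemann relations of de Cataldo and Migliorini \cite{dCM}, the Eichler--Kneser principle on orthogonal splittings of definite lattices \cite{Kne}, and total positivity. Conjecture~\ref{conj} is not proved here in general; see Remark~\ref{rem_limit}.

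Section~\ref{sec_models} collects what we need about chambers and walls. Section~\ref{sec_compare} compares a wall for $X$ with a wall for $Y$. Section~\ref{sec_gap} deals with walls of degree one, and Section~\ref{sec_main} proves Theorem~\ref{thm_main}.

\section{Toric Fano manifolds and their models}\label{sec_models}

Throughout, a cohomology class has \emph{degree} $a$ if it lies in $H^{2a}$.

\subsection{Weights and chambers}
Let $X$ be a toric Fano manifold of dimension $n$ with ray generators $v_1,\dots,v_m$. Put $r=m-n$ and $L=H^2(X;\Z)$. The classes $D_1,\dots,D_m\in L$ of the invariant prime divisors are called the \emph{weights}. They span a pointed cone, the effective cone, and $c_1=\sum D_i$. The dual lattice $L^\vee=H_2(X;\Z)$ is the lattice of relations $\sum C_iv_i=0$, where $C_i=D_i\cdot C$. We write
\[
C_\pm=\{i\mid \pm C_i>0\},\qquad \deg C=c_1\cdot C,\qquad D_\tau=\prod_{i\in\tau}D_i .
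\]
An element $g$ of $S=\Sym L$ is a polynomial on $L^\vee$, with values $g(C)$. It also acts on functions on $L_\R$ as a differential operator. By Gale duality, $X$ is unimodular if and only if any $r$ linearly independent weights form a basis of $L$.

\begin{example}\label{ex}
Let $X$ be a Fano Bott manifold. The sum of the two ray generators of each stage is zero or a ray generator of a later stage. The weights are the columns of the matrix whose rows are these relations. The two columns of the first stage equal the first unit vector, and the first row has at most one other nonzero entry, which is $-1$. By induction the matrix is totally unimodular, so $X$ is unimodular.
\end{example}

We recall some standard facts from \cite[Chapters 12--15]{CLS}. A point of $L_\R$ is \emph{regular} if it lies in no cone spanned by fewer than $r$ weights. The components of the set of regular points are the \emph{chambers}. A subset $\tau\subset\{1,\dots,m\}$ is a \emph{face} of a chamber $\cc$ if $\cc\subset\Cone(D_i\mid i\notin\tau)$. The faces define a projective toric variety $X_\cc$, the \emph{model} of $\cc$, on which the points of $\cc$ are ample. The model is empty outside the effective cone, and the ample cone of $X$ is the chamber containing $c_1$. We call $\cc$ \emph{smooth} if the weights outside each maximal face form a basis of $L$. If $X$ is unimodular, all chambers are smooth. Directly from the definition of a face,
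\begin{equation}\label{eq_pos}
\text{if $C\ne0$ and $C_-$ is a face of $\cc$, then $C$ is positive on $\cc$.}
\end{equation}

Let $\vol(x)$ be the lattice volume of the polytope $\{t\in\R^m_{\ge0}\mid\sum t_iD_i=x\}$. On a smooth chamber $\cc$ it agrees with the polynomial $V_\cc(x)=\int_{X_\cc}x^n/n!$, and
\[
H_\cc:=H^*(X_\cc;\Z)=S/I_\cc,\qquad I_\cc=(D_\tau\mid\tau\text{ is not a face})=\Ann V_\cc .
\]
For a face $\tau$, the orbit closure $V(\tau)$ has volume polynomial $D_\tau V_\cc$ and cohomology ring $S/\Ann(D_\tau V_\cc)$. We write $V_X$ for the polynomial of the ample cone.

\subsection{Walls}\label{ss_walls}
A point $\omega$ is \emph{simple} if it lies in no cone spanned by fewer than $r-1$ weights. A \emph{wall through} a simple point $\omega$ is a hyperplane $C^\perp$, with $C\in L^\vee$ primitive, such that $\omega$ lies in the cone of the weights contained in $C^\perp$. We refer to the wall as $C$. Suppose that $\omega$ lies in the closure of a smooth chamber $\cc$, and choose the sign of $C$ so that $C$ is positive on $\cc$. Put
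\[
P=C_+,\quad N=C_-,\quad T=P\cup N,\quad p=|P|,\quad q=|N|,\quad e=D_N .
\]
The pair $(p,q)$ is the \emph{type} of the wall. If $p>q$, then $p\ge2$, since no $v_i$ is zero.

The weights outside $T$ and the point $\omega$ define a smooth projective toric variety $Z$ of dimension $z=n-p-q+1$, on which $\omega$ is ample. Its cohomology is $A=\Sym(L\cap C^\perp)/J$, where $J$ is generated by the monomials of the nonfaces of $Z$. For $i\in P$ and $\tau\cap T=\emptyset$, the set $\tau\cup(T\setminus\{i\})$ is a face of $\cc$ if and only if $\tau$ is a face of $Z$. The set $P$ is a minimal nonface of $\cc$, and $C_i=1$ for $i\in P$. The subvariety $E=V(N)$ is a $\PP^{p-1}$-bundle over $Z$, whose lines have class $C$. For $t\in L$ with $t\cdot C=1$ we have
\begin{equation}\label{eq_E}
S/JS=A[t],\qquad H^*(E;\Z)=A[t]/(D_P).
\end{equation}
If $Q\ne P$ is a minimal nonface of $\cc$, then $Q\setminus T$ is a nonface of $Z$. Hence
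\begin{equation}\label{eq_I}
I_\cc=(D_P)+(I_\cc\cap JS).
\end{equation}
In particular, $p$ is the least degree of an element of $I_\cc$ that does not vanish at $C$.

The wall is \emph{standard} if $C_i=-1$ for all $i\in N$. Then $\deg C=p-q$. All walls are standard if $X$ is unimodular.

Assume now that $C$ is the only wall through $\omega$. Let $\cc^-$ be the chamber on the other side, which is smooth if the wall is standard, and put $U=V_\cc-V_{\cc^-}$. Every face of $\cc^-$ which is not a face of $\cc$ contains $P$, and $N$ is not a face of $\cc^-$. If $\tau$ is a nonface of $Z$, then $V(\tau)$ is the same in both models. Since $J$ contains all elements of $\Sym(L\cap C^\perp)$ of degree greater than $z$, we obtain
\begin{equation}\label{eq_U}
JU=0,\qquad (x\cdot C)^{p+q-1}\text{ divides }U(x),\qquad eU=eV_\cc .
\end{equation}
The operator $e$ has order $q$ and $e(C)\neq0$, so it is injective on multiples of $(x\cdot C)^q$. Thus the last two conditions determine $U$. In particular, $U$ depends only on $C$ and the faces of $Z$.

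The next lemma is the usual decomposition of cohomology under a flip; compare \cite{McM,LLW}.

\begin{lemma}\label{lem_flip}
Let the wall be standard of degree $d=p-q\ge1$, and put $B=\bigoplus_{j=0}^{d-1}t^jeA\subset H_\cc$. Then $H_\cc=B\oplus B^\perp$, and there is a degree-preserving $\Sym(L\cap C^\perp)$-linear isometry $B^\perp\cong H_{\cc^-}$. For $g\in JS$, it sends the class of $g$ to the class of $g$.
\end{lemma}

\begin{proof}
The pairing of $t^iea$ and $t^jeb$ is $\int_Et^{i+j}eab$. It vanishes for $i+j<d-1$ and equals $(-1)^q\int_Zab$ for $i+j=d-1$. So $B$ is unimodular. Let $W\subset S$ consist of the elements whose image in $A[t]$ has $t$-degree less than $q$. Division by $D_P$ and $e$ shows that $W$ and $B$ span $H_\cc$, and that $W$ surjects onto $H_{\cc^-}$. The image of $W$ is orthogonal to $B$ by \eqref{eq_E}, so it equals $B^\perp$. By \eqref{eq_U}, the intersection pairings of the two models agree on $W$. Both $B^\perp$ and $H_{\cc^-}$ are therefore the quotient of $W$ by the radical of this pairing.
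\end{proof}

\subsection{The Lefschetz property}
A birational morphism from an $n$-fold is \emph{semismall} if, for each $f\ge1$, the points with $f$-dimensional fiber form a set of dimension at most $n-2f$.

\begin{theorem}[{\cite[Theorem~2.3.1]{dCM}}]\label{thm_dcm}
Let $\omega$ be a rational class on a smooth projective $n$-fold, a multiple of which is the pullback of an ample class by a semismall morphism. Then $\omega^{n-2a}\colon H^{2a}\to H^{2n-2a}$ is bijective over $\Q$. Moreover, $(-1)^a\int g^2\omega^{n-2a}>0$ for every nonzero real class $g$ of type $(a,a)$ with $g\,\omega^{n-2a+1}=0$.
\end{theorem}

Classes $g$ as in the theorem are called \emph{primitive}. For a simple rational point $\omega$, the positive-dimensional fibers of the morphism defined by $\omega$ are those of the bundles $E\to Z$, over all walls through $\omega$. The theorem therefore applies when all these walls satisfy $p\le q+1$.

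Multiplication by $\omega$ splits rational cohomology into graded Jordan blocks, which we call \emph{strings}. The \emph{level} of a string is the sum of its lowest and highest degrees. In Theorem~\ref{thm_dcm} all strings have level $n$. In Lemma~\ref{lem_flip} the strings of $B^\perp$ have level $n$, and those of $t^jeA$ have level $n-d+1+2j$. We will use the following observation.
\begin{equation}\label{eq_level}
\parbox{0.85\textwidth}{If all strings have level at least $l$, then a class of degree $a$ is killed by $\omega^{l-2a+1}$ if and only if it is a combination of lowest elements of strings of level $l$.}
\end{equation}

\section{Comparison of walls}\label{sec_compare}

Let $X$ and $Y$ be toric Fano manifolds, with cohomology rings identified by a $c_1$-preserving isomorphism. Their weights $D_i$ and $D'_j$ lie in the same lattice $L$, and primes refer to $Y$. Since $c_1^n$ is positive on both manifolds, $V_X=V_Y$. Define bilinear forms on $L^\vee$ by
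\[
\Theta(C,\gamma)=\sum_i(D_i\cdot C)(D_i\cdot\gamma),\qquad \Theta'(C,\gamma)=\sum_j(D'_j\cdot C)(D'_j\cdot\gamma).
\]

Let $\cc$ and $\cc'$ be smooth chambers for $X$ and $Y$ with $V_\cc=V_{\cc'}\ne0$. Let $C$ be a primitive class with $\deg C>0$, and let $\omega$ be a general rational point of $C^\perp$. Assume that the points near $\omega$ on which $C$ is positive belong to $\cc\cap\cc'$.

\begin{proposition}\label{prop_compare}
Suppose that $C$ is a wall through $\omega$ for $X$.
\begin{enumerate}
\item If it is not a wall through $\omega$ for $Y$, then it is standard of type $(k+1,k)$ with $k\ge1$, and $\Theta(C,C)<\Theta'(C,C)$. The same holds with $X$ and $Y$ exchanged.
\item If it is standard and is also a wall through $\omega$ for $Y$, then it is standard of the same type for $Y$. Moreover $U=U'$ and $D'_{P'}-D_P\in JS$.
\item In the situation of \textup{(2)}, let $\gamma\in L^\vee$ satisfy $D_j\cdot\gamma=0$ whenever $j\notin T$ and $\{j\}$ is a nonface of $Z$. Then $\Theta(C,\gamma)=\Theta'(C,\gamma)$.
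\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $p>\sum_{i\in N}|C_i|\ge q$. The class $e$ is nonzero and is killed by $\omega^{n-p-q+2}$. As $\omega$ is ample on $Y_{\cc'}$, the hard Lefschetz theorem gives $p\le q+1$. So the wall is standard of type $(k+1,k)$, and $\Theta(C,C)=2k+1$. By \eqref{eq_pos} and $\omega\cdot C=0$, the positive and negative supports of $C$ for $Y$ are both nonfaces of $\cc'$. Their monomials lie in $I_\cc$ and do not vanish at $C$, so each has degree at least $k+1$. Hence $\Theta'(C,C)\ge2k+2$.

(2) Put $d=\deg C$. By \eqref{eq_I} we have $p'=p$, so $q'\le\sum_{j\in N'}|D'_j\cdot C|=q$. The nonzero class $e'$ has degree $q'$ and is killed by $\omega^{n-p-q'+2}$. All strings have level at least $n-d+1$, and this forces $q'\ge q$. Thus the wall is standard of type $(p,q)$ for $Y$, and $e(C)=e'(C)$.

We claim that $e=e'$ in $H_\cc$. If $d\ge2$, then $e'\in\Q e$ by \eqref{eq_level}, and we compare the values at $C$. If $d=1$, then $e$ and $e'$ are primitive. For $g$ of degree $q$ we have $\int ge\,\omega^z=g(C)\int_Z\omega^z$, and similarly for $e'$. So $\int(e-e')^2\omega^z=0$, and $e=e'$ by Theorem~\ref{thm_dcm}.

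By \eqref{eq_I}, both $e-e'$ and $D'_{P'}-D_P$ lie in $JS\cap J'S$. Hence $eU'=e'U'=eV_\cc$, and $U=U'$ by \eqref{eq_U}.

(3) Every element of $JS$ vanishes at $C+s\gamma$ modulo $s^2$. Applying this to $D'_{P'}-D_P$ and to $e'-e$ gives
\[
\sum_{i\in P}D_i\cdot\gamma=\sum_{j\in P'}D'_j\cdot\gamma,\qquad \sum_{i\in N}D_i\cdot\gamma=\sum_{j\in N'}D'_j\cdot\gamma .
\]
Subtract the second equality from the first.
\end{proof}

\section{Walls of degree one}\label{sec_gap}

We keep the notation of Section~\ref{sec_compare}.

\begin{theorem}\label{thm_gap}
Assume that $X$ is unimodular. Let $\Gamma$ be a standard wall of type $(k+1,k)$, $k\ge 1$, supporting a facet of the ample cone of $Y$. Then $\Gamma^\perp$ does not meet the ample cone of $X$.
\end{theorem}

For the proof, we move along a line inside $\Gamma^\perp$, starting in the ample cone of $X$. We show that every model of $X$ along the line contains a copy of the homology class of the exceptional locus of $\Gamma$. This is absurd, because the line eventually leaves the effective cone.

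\subsection{Marked chambers}
Let $E'\to Z'$ be the exceptional bundle of $\Gamma$ in $Y$. Put
\[
A'=H^*(Z';\Z),\qquad e'=D'_{N'},\qquad f'=D'_{P'},\qquad F=e'V_X,\qquad R=\Sym(L\cap\Gamma^\perp).
\]
By \eqref{eq_E}, $S/\Ann F=A'[t]/(f')$, where $t\cdot\Gamma=1$. Let $\pr\colon S\to A'$ take the coefficient of $t^k$ in the remainder modulo $f'$. This is integration over the fibers of $E'\to Z'$.

A chamber $\cc$ for $X$ is \emph{marked} if there is $\eta\in S$ of degree $k$ with
\[
\eta V_\cc=F,\qquad \eta\equiv e'\pmod{\Ann F}.
\]
The ample cone of $X$ is marked, and the model of a marked chamber is nonempty. For a marked chamber we have $I_\cc\subset\Ann F$ and $\eta(\Gamma)=\pr(\eta)=(-1)^k$. Hence
\[
\pi\colon H_\cc\to H_\cc,\qquad \pi(g)=(-1)^k\eta\,\pr(g),
\]
is a well-defined $R$-linear idempotent \emph{over $\Z$}, with $\pi(1)=0$. It is self-adjoint, because $\int\pi(g)g'=(-1)^k\int_{Z'}\pr(g)\pr(g')$. Its image $M=\eta R$ is isomorphic to $A'$ and lives in degrees $k,\dots,n-k$. By Poincar\'e duality on $Z'$, a nonzero homogeneous element of $M$ killed by $\Gamma^\perp$ has degree $n-k$.

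The first part of the next lemma is the point at which the Fano condition on $X$ is used.

\begin{lemma}\label{lem_mark}
Let $C$ be a wall through a simple point in the closure of a marked chamber $\cc$.
\begin{enumerate}
\item If $\deg C\le0$, then $eF=0$.
\item If $eF=0$ and $C$ is the only wall through this point, then $\cc^-$ is marked.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq_pos}, $N$ is not a face of the ample cone of $X$. So $eV_X=0$, and $eF=0$.

(2) We have $\eta\in\Ann(eV_\cc)=JS+(D_P)$. Write $\eta=\eta^-+gD_P$ with $\eta^-\in JS$. Then $\eta^-\equiv\eta$ modulo $I_\cc$, and $\eta^-V_{\cc^-}=\eta^-V_\cc=F$ by \eqref{eq_U}.
\end{proof}

\subsection{Simple points}
Put $T_\Gamma=\{i\mid D_i\cdot\Gamma\ne0\}$, and define a rational subspace $\mathcal K\subset\Gamma^\perp$ by
\[
\mathcal K=\begin{cases}\Gamma^\perp\cap\operatorname{span}(D_i\mid i\in T_\Gamma)&\text{if }k\ge2,\\[2pt] \R\,\big(2e'+\sum_{j\in P'}D'_j\big)&\text{if }k=1.\end{cases}
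\]
Suppose that $\Gamma^\perp$ meets the ample cone of $X$. Then $\Gamma$ takes both signs on the weights of $X$. Since the effective cones are pointed, $\mathcal K\ne0$.

In Lemmas~\ref{lem_simple} and~\ref{lem_ridge}, $\cc$ is a marked chamber and $\omega,h\in\Gamma^\perp$ are rational points with $\omega+\varepsilon h\in\cc$ for all small $\varepsilon>0$.

\begin{lemma}\label{lem_simple}
Suppose that $\omega$ is simple, and let $C$ be a wall through $\omega$. Then $eF=0$ or $\mathcal K\subset C^\perp$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_mark} we may assume $\deg C\ge1$. Several walls may pass through $\omega$. Each is positive on $h$, and we distinguish their data by subscripts. Put $K_C=e_CA_C$. We use rational coefficients unless we say otherwise.

\smallskip\noindent\emph{Step 1: a decomposition.} For distinct walls $C_1,C_2$ through $\omega$ we have $e_{C_2}\in J_{C_1}S$. Otherwise $N_{C_2}\setminus T_{C_1}$ is a face of $Z_{C_1}$. Then $\omega$ is interior, within $C_1^\perp$, to a cone of weights on which $C_2\ge0$. This is impossible since $\omega\cdot C_2=0$.

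Move from $\omega+\varepsilon h$ a short distance in the direction $-c_1$, along a general path. We cross exactly the walls through $\omega$ of positive degree. In the chamber reached, all walls through $\omega$ have $p\le q$. Repeated use of Lemma~\ref{lem_flip} gives an orthogonal decomposition of $\Q[\omega]$-modules
\[
H_\cc=H_0\oplus\bigoplus_{\deg C\ge1}B_C,\qquad B_C=\bigoplus_{j<\deg C}h^jK_C ,
\]
where $H_0$ is zero or satisfies the conclusions of Theorem~\ref{thm_dcm}.

\smallskip\noindent\emph{Step 2: $\pi$ preserves each $K_C$.} We use descending induction on $d=\deg C$. By the induction hypothesis $\pi$ preserves $B_C$ for $\deg C>d$, and hence also the orthogonal complement $H_0\oplus\bigoplus_{\deg C\le d}B_C$. The strings of this complement have level at least $n-d+1$. Let $\Pi$ be the sum of those of level $n-d+1$. It is preserved by $\pi$, by \eqref{eq_level}. It equals $\bigoplus_{\deg C=d}K_C$ if $d\ge2$, and $H_0\oplus\bigoplus_{\deg C=1}K_C$ if $d=1$.

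Give $\Pi$ the pairing $\int gg'h^{d-1}$. The summands are orthogonal, and on $K_C$ the pairing is $(-1)^q(h\cdot C)^{d-1}$ times that of $Z_C$. So $\Pi$ satisfies the Hodge--Riemann relations, with sign $(-1)^a$ in degree $a$. These define a positive definite metric on $\Pi$. Let $\rho$ be the projection of $\Pi$ onto $K_C$. Both $\pi$ and $\rho$ commute with $\omega$ and are self-adjoint for the pairing. They are therefore orthogonal projections for the metric.

Both maps preserve the lattice of integral classes in $\Pi$. Indeed, let $g$ be integral with $\rho(g)=ea$. Then $\int_Zab=\pm\int g\,eb\,t^{d-1}$ is an integer for every integral $b\in A$, so $a$ is integral. The eigenvalues of $\pi\rho\pi$ lie in $[0,1]$, and the product of the nonzero ones is an integer. Hence $\pi\rho\pi$ is a projection, which means that $\pi$ and $\rho$ commute. This proves Step 2.

\smallskip\noindent\emph{Step 3.} Fix $C$ and scale $h$ so that $h\cdot C=1$. The ideal $eH_\cc\cong H^*(E)$ equals $\bigoplus_{j<p}h^jeA$. By Step 2 there is an idempotent $\pi_Z$ of $A$ with $\pi(h^jea)=h^je\,\pi_Z(a)$. If $\pi_Z=0$, then $\int\eta eg=\int\eta\,\pi(eg)=0$ for all $g$, so $eF=0$. Assume that $\pi_Z\ne0$.

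Put $\ell_i=D_i-C_ih\in C^\perp$. Since $\prod_{i\in P}(h+\ell_i)=0$, the map $\pi_Z$ commutes with the elementary symmetric functions of $(\ell_i)_{i\in P}$. Next,
\[
\int(ea)(eb)\,h^{d-1+j}=(-1)^q\int_Zab\,s_j,\qquad\text{where}\quad\sum_js_j=\frac{\prod_{i\in N}(1-\ell_i)}{\prod_{i\in P}(1+\ell_i)} .
\]
As $\pi$ is self-adjoint for all these pairings, $\pi_Z$ commutes with every $s_j$. So it commutes with the elementary symmetric functions of $(\ell_i)_{i\in N}$ too. It also commutes with $\Lambda=C^\perp\cap\Gamma^\perp$.

Let $a\ne0$ be a homogeneous element of largest degree in the image of $\pi_Z$. It is killed by $\Lambda$ and by all the symmetric functions above of positive degree. Thus $h^{p-1}ea$ is a nonzero element of $M$ killed by $\Lambda$ and $h$, and so it has degree $n-k$. Hence $a$ has degree $z-k$. Its volume polynomial on $C^\perp$ is invariant under $\Lambda$, so it is a nonzero multiple of $(x\cdot\Gamma)^k$.

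Suppose $k\ge2$. Then the first two elementary symmetric functions of $(\ell_i)_{i\in P}$ and of $(\ell_i)_{i\in N}$ vanish at $\Gamma$. Since $\ell_i\cdot\Gamma=D_i\cdot\Gamma$, we get $\sum_{i\in T}(D_i\cdot\Gamma)^2=0$. So $T\cap T_\Gamma=\emptyset$, and $\mathcal K\subset C^\perp$.

Suppose $k=1$. Choose $t'\in C^\perp$ with $t'\cdot\Gamma=1$, and put $y=h^{p-2}ea\in M$. This class is killed by $\Lambda$, $h^2$ and $t'^2$, while $ht'y\ne0$. Modulo $\Lambda$,
\[
f'\equiv\prod_{j\in P'}\big(t'+(D'_j\cdot C)h\big),\qquad e'\equiv-t'+(e'\cdot C)h .
\]
From $f'y=0$ we get $\sum_{j\in P'}D'_j\cdot C=0$. By the choice of $a$ we have $\pi(t'y)=0$, so $\int e't'y=\int\eta t'y=0$. This gives $e'\cdot C=0$. Again $\mathcal K\subset C^\perp$.
\end{proof}

\subsection{Points of codimension two}
We first treat Picard number two. Let $\alpha,\beta$ be positive integers. Put $w=u-v$ and $h=\beta u+\alpha v$. For $a,c\ge1$ and $b\ge0$, the ring
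\[
G(a,b,c)=\Z[u,v]/(u^aw^b,\,v^c)
\]
is the cohomology ring of a $\PP^{a+b-1}$-bundle over $\PP^{c-1}$, of dimension $\nu=a+b+c-2$. The classes $u,v$ are nef and $h$ is ample. There is one $h$-string starting in each degree $k<\min(a+b,c)$, and there are no others.

\begin{lemma}\label{lem_two}
Let $1\le k<\min(a+b,c)$, and let $g\ne0$ be an integral form of degree $k$ with $gh^{\nu-2k+1}=0$ in $G(a,b,c)$. Then $|g(\alpha,-\beta)|\ge2$.
\end{lemma}

\begin{proof}
Write $g=\sum_jg_ju^{k-j}v^j$. The integral of a form $\psi$ of degree $\nu$ is the coefficient of $s^{c-1}$ in $\psi(1,s)(1-s)^{-b}$. Define $\phi_i$ by
\[
\sum_i\phi_is^i=(\beta+\alpha s)^{\nu-2k+1}(1-s)^{-b},
\]
with $\phi_i=0$ for $i<0$. The hypothesis says that $\sum_jg_j\phi_{c-1-i-j}=0$ for $0\le i<k$. This system has a one-dimensional space of solutions, so the numbers $(-1)^jg_j$ are proportional to its maximal minors. The Toeplitz matrix $(\phi_{i-j})$ is a product of the Toeplitz matrices of $\beta+\alpha s$ and $(1-s)^{-1}$, all of whose minors are nonnegative. By the Cauchy--Binet formula, the nonzero numbers among the $(-1)^jg_j$ have the same sign.

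If $g_0=0$, then $g/v$ is a nonzero class of degree $k-1$ on a toric divisor of class $v$, and it is killed there by $h^{\nu-2k+1}$. This contradicts the hard Lefschetz theorem on that divisor. So $g_0\neq0$, and likewise $g_k\ne0$. Therefore $|g(\alpha,-\beta)|\ge|g_0|+|g_k|\ge2$.
\end{proof}

\begin{lemma}\label{lem_ridge}
Let $\Lambda\subset\Gamma^\perp$ be a subspace of codimension two in $L_\R$ spanned by weights. Suppose that $\omega$ is a general point of $\Lambda$ lying in the cone of the weights contained in $\Lambda$. Then $k\ge2$, $\Lambda$ is spanned by the $D_i$ with $i\notin T_\Gamma$, and $\mathcal K\cap\Lambda\ne0$.
\end{lemma}

\begin{proof}
Call the nonzero images of the weights in $L/(L\cap\Lambda)\cong\Z^2$ \emph{local weights}. The image of $h$ lies strictly between two consecutive local weights $u,v$, and these form a basis. Scale $h$ so that its image is $\beta u+\alpha v$ with $\alpha,\beta$ coprime and positive. If $C_1,C_2$ is the basis dual to $u,v$, then $\Gamma=\pm(\alpha C_1-\beta C_2)$.

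By unimodularity, every local weight is one of $\pm u,\pm v,\pm w,-u-v$, where $w=u-v$. Let $a_1,a_2,a_1',a_2',b_1,b_2$ be the multiplicities of $u,v,-u,-v,w,-w$. A set of local weights is a face of $\cc$ if and only if $h$ lies in the cone of the remaining ones. Hence
\[
\bar H:=H_\cc/(L\cap\Lambda)H_\cc=\Z[u,v]/(u^{a_1}w^{b_1},\,v^{a_2}w^{b_2},\,u^{a_1}v^{a_2}).
\]
The map $\pi$ induces an idempotent $\bar\pi$ of $\bar H$ which commutes with $h$ and kills $1$. Its image is nonzero and is generated over $\Z[h]$ by the restriction $\bar\eta$ of $\eta$. We have $|\bar\eta(\alpha,-\beta)|=1$.

If $b_2=0$, then $\bar H=G(a_1,b_1,a_2)$, and the image of $\bar\pi$ is a string starting in degree $k$. This contradicts Lemma~\ref{lem_two}. So $b_2\ge1$, and likewise $b_1\ge1$. Then $-u-v$ does not occur, and $\Gamma$ is nonzero on every local weight. Thus the weights in $\Lambda$ are the $D_i$ with $i\notin T_\Gamma$. If $k\ge2$, the sum of two weights with images $w$ and $-w$ is a nonzero element of $\mathcal K\cap\Lambda$.

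It remains to exclude $k=1$, which we now assume. The classes $C_1,C_2$ are walls of $\cc$, with
\[
\deg C_1=a_1-a_1'+b_1-b_2,\qquad\deg C_2=a_2-a_2'+b_2-b_1 .
\]
Their exceptional loci contain lines of class $C_i$. So Lemma~\ref{lem_mark}(1) gives
\begin{equation}\label{eq_harmless}
\deg C_i\le0\ \Longrightarrow\ \eta\cdot C_i=0 .
\end{equation}
Let $G_1=\Z[u,v]/(u^{a_1}w^{b_1},v^{a_2})$ and $G_2=\Z[u,v]/(u^{a_1},v^{a_2}w^{b_2})$. Their top degrees are $\nu_i=a_1+a_2+b_i-2$. The two ideals have intersection equal to the ideal of $\bar H$ and sum equal to $(u^{a_1},v^{a_2})$. Therefore $\bar H=G_1\oplus G_2$ in degrees greater than $a_1+a_2-2$. Up to symmetry there are three cases.

\smallskip\noindent\emph{Case 1: $b_1>b_2$.} In degree $\nu_1$, the space $\bar H\otimes\Q$ is spanned by $h^{\nu_1}\in\ker\bar\pi$. So $\bar\eta h^{\nu_1-1}=0$. If $a_2\ge2$, this contradicts Lemma~\ref{lem_two} for $G_1$. If $a_2=1$, then $v=0$ in $G_1$, and we get $\eta\cdot C_1=0$. In that case $\deg C_2\le0$ as well, so $\bar\eta=0$ by \eqref{eq_harmless}. This is a contradiction.

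\smallskip\noindent\emph{Case 2: $b_1=b_2=b$ and $a_1\ge2$.} Put $\nu=\nu_1=\nu_2$. The two integrals identify the degree $\nu$ part of $\bar H$ with $\Z^2$. By Lemma~\ref{lem_two} for $G_2$ we have $\bar\eta h^{\nu-1}\ne0$. So $\Z^2$ is the direct sum of $\Z\bar\eta h^{\nu-1}$ and a subgroup containing $h^\nu$. Let $(u_1,u_2)$ and $(v_1,v_2)$ be the coordinates of $uh^{\nu-1}$ and $vh^{\nu-1}$. They are nonnegative, and $u_1>v_1$ and $v_2>u_2$. Since $h,\bar\eta$ is a basis of the linear forms, the number
\[
\delta=u_1v_2-u_2v_1\ \ge\ u_1(v_2-u_2)
\]
is the greatest common divisor of the coordinates of $h^\nu$. In particular $\delta\le\beta u_1+\alpha v_1$.

The number $v_2-u_2$ is the integral of $h^{\nu-1}$ on a divisor of class $-w$ for $G_2$. If $a_2+b\ge3$, the monomial $u^{a_1-1}v^{a_2+b-2}$ alone contributes at least $2\alpha\beta\ge\alpha+\beta$ to it. Then $\delta\ge(\alpha+\beta)u_1>\beta u_1+\alpha v_1$. If $a_2=b=1$, then $v_1=0$ and $v_2=(\alpha+\beta)^{\nu-1}>\beta$, so $\delta>\beta u_1$. Both are contradictions.

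\smallskip\noindent\emph{Case 3: $b_1=b_2=b$ and $a_1=a_2=1$.} Now $\deg C_i=1-a_i'$. By \eqref{eq_harmless} we may assume $a_2'=0$.

Suppose $a_1'=0$. Then $\omega$ defines a fibration whose general fiber is a $\PP^1$ of class $C_1+C_2$. Since $F$ vanishes on $\Gamma^\perp$, we have $\eta\,\omega^{n-1}=0$, so $\eta\cdot(C_1+C_2)=0$. Thus $\bar\eta\in\Z w$, and $\alpha+\beta$ divides $\bar\eta(\alpha,-\beta)$. This is a contradiction.

Suppose $a_1'\ge1$, so that $\eta\cdot C_1=0$. The morphism defined by $\omega$ is birational. Its positive-dimensional fibers lie over three strata, corresponding to $\Lambda$ and to the two hyperplanes containing $\Lambda$ in the directions $u$ and $w$. The strata have dimensions $n-2b-a_1'$, $n-2b$ and $n-1-a_1'$, and the fibers have dimensions $b$, $b$ and $1$. So the morphism is semismall.

The wall $C_2$ has type $(b+1,b)$; let $e$ and $Z$ be its data. The class $\omega$ is nef and big on $Z$, because both $u$ and $-u$ occur. The class $e$ is primitive, and for $g$ of degree $b$,
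\[
\int ge\,\omega^{n-2b}=g(C_2)\int_Z\omega^{n-2b}.
\]
Write $e=g_1+g_2$ with $g_1=\pi(e)$. The $g_i$ are integral, primitive and orthogonal. By Theorem~\ref{thm_dcm}, $(-1)^bg_i(C_2)$ is a positive integer unless $g_i=0$. These two numbers add up to $1$, so $g_1=0$ or $g_2=0$. If $g_2=0$, then $M$ contains the nonzero class $eh^b\omega^{n-2b}$ of degree $n$, which is impossible. Hence $\pi(e)=0$, and so $\int\eta\,eh^{b-1}\omega^{n-2b}=0$. This says that $\eta\cdot C_2=0$. Thus $\bar\eta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_gap}]
Suppose that $\Gamma^\perp$ meets the ample cone of $X$. Let $\Lambda_0$ be the span of the $D_i$ with $i\notin T_\Gamma$. Choose a nonzero rational $\kappa\in\mathcal K$, and take it in $\Lambda_0$ if $\mathcal K\cap\Lambda_0\ne0$. Let $\omega_0$ be a general rational point of $\Gamma^\perp$ in the ample cone of $X$. After changing the sign of $\kappa$ if necessary, the ray $\omega_0+s\kappa$, $s\ge0$, leaves the effective cone.

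The ray starts in a marked chamber. Suppose that it leaves a marked chamber at a point $\omega$, and put $h=-\kappa$. If $\omega$ is not simple, then the generality of $\omega_0$ implies that $\omega$ is as in Lemma~\ref{lem_ridge}, for a subspace $\Lambda$ not containing $\kappa$. That lemma gives $\Lambda=\Lambda_0$ and $\mathcal K\cap\Lambda_0\ne0$, contrary to the choice of $\kappa$.

So $\omega$ is simple. Every wall $C$ through $\omega$ has $\kappa\cdot C\ne0$, and hence $e_CF=0$ by Lemma~\ref{lem_simple}. Cross these walls one at a time near $\omega$ and apply Lemma~\ref{lem_mark}(2). We find that the next chamber on the ray is marked. After finitely many steps we reach a marked chamber outside the effective cone. Its model is empty, which is a contradiction.
\end{proof}

\section{Main Theorem}\label{sec_main}

We need the following form of a known fact about classes of degree one; compare \cite{Cas}.

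\begin{lemma}\label{lem_extremal}
Let $C$ be a class of degree one on a toric Fano manifold, with all $C_i\in\{0,\pm1\}$. If $C_-$ is a face of the ample cone, then $C$ is a wall supporting a facet of that cone. Moreover, distinct facets have distinct sets $P$.
\end{lemma}

\begin{proof}
If two facets $C_1,C_2$ have the same set $P$, then the positive and negative supports of $C_1-C_2$ are both faces. So $C_1=C_2$ by \eqref{eq_pos}.

Now put $P=C_+$, which is a nonface by \eqref{eq_pos}. The class $\omega=c_1-\frac1{|P|}\sum_{i\in P}D_i$ satisfies $\omega\cdot C=0$, so it is not ample, again by \eqref{eq_pos}. Hence $\omega\cdot C_2\le0$ for some facet $C_2$. Since $\deg C_2\ge1$ and $D_i\cdot C_2\le1$ for all $i$, the set $P$ is contained in the minimal nonface $(C_2)_+$. So these sets are equal, and $C=C_2$ as before.
\end{proof}

\begin{theorem}[Theorem~\ref{thm_main}]\label{thm_body}
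Let $X$ be a unimodular toric Fano manifold, $Y$ a toric Fano manifold, and $\varphi\colon H^*(X;\Z)\to H^*(Y;\Z)$ a $c_1$-preserving graded ring isomorphism. Assume that $Y$ is unimodular, or that $X$ has no curve of degree one, or that $\varphi$ maps the ample cone onto the ample cone. Then $\varphi$ is induced by an isomorphism of toric varieties.
\end{theorem}

\begin{proof}
We identify the two rings by $\varphi$.

\smallskip\noindent\emph{Step 1: the ample cones agree.} Both cones contain $c_1$. If they differ, a facet of one meets the other. By Proposition~\ref{prop_compare}(1), its wall is standard of type $(k+1,k)$ and so has degree one. By Theorem~\ref{thm_gap} it is not a facet for $Y$. If $Y$ is unimodular, the same theorem with the roles exchanged shows that it is not a facet for $X$. If $X$ has no curve of degree one, then $X$ has no such facet at all. So the ample cones agree under each of the three hypotheses.

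By Proposition~\ref{prop_compare}(2), every facet $C$ of the common ample cone is standard of the same type for $X$ and $Y$. In particular $\Theta(C,C)=\Theta'(C,C)$.

Consider now a general path that starts in the ample cone and crosses only walls of positive degree. Call a crossing \emph{common} if it is a wall crossing for both $X$ and $Y$. As long as all crossings are common, Proposition~\ref{prop_compare}(2) shows that both models are smooth and have the same volume polynomial. At the first crossing that is not common, Proposition~\ref{prop_compare}(1) shows that the wall $C$ is standard of type $(k+1,k)$ and that
\begin{equation}\label{eq_uncommon}
\Theta(C,C)\ne\Theta'(C,C).
\end{equation}

\smallskip\noindent\emph{Step 2: special rays.} Fix an index $b$ and a small general rational $\xi\in L_\R$. We show that all crossings on the ray
\[
x(s)=c_1+\xi-sD_b,\qquad s\ge0,
\]
are common. A wall $C$ on this ray has $D_b\cdot C>0$, and it is crossed near $s=\deg C/(D_b\cdot C)$. The class $c_1-sD_b$ is ample for $0\le s<1$, because $D_b\cdot C\le1\le\deg C$ for every facet $C$. Thus each wall on the ray has $\deg C\ge D_b\cdot C\ge1$.

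If $C$ is a wall for $X$ on the ray, then $D_b\cdot C=1$. Since $c_1+\xi=x(s)+sD_b$, a set $\tau$ is a face of $Z$ if and only if $\tau\cup(T\setminus\{b\})$ is a face of the ample cone of $X$. So $N$ is a face of that cone, and $Z$ is the subvariety $V(T\setminus\{b\})$ of $X$.

Suppose that $C$ is the first crossing that is not common, at a point $\omega$. It has degree one, so it occurs near $s=1$. The earlier walls $C_1,\dots,C_l$ then also occur near $s=1$, and so they have degree one. By Lemma~\ref{lem_extremal} they are facets of the ample cone. For each $C_j$, the variety $Z$ on the ray has the same faces as the variety $Z$ at the facet. So the polynomial $U_j$ is the same in both places. The current chamber $\cc$ for $X$ has $V_\cc=V_X-\sum_jU_j$.

By \eqref{eq_uncommon}, $C$ is not a facet of the ample cone. By Lemma~\ref{lem_extremal}, $C$ must therefore be a wall for $Y$ whose set $N'$ is not a face of the ample cone of $Y$. Since $N'$ is a face of the current chamber for $Y$, it contains $P'_j$ for some $j$. Both $D_{P_j}$ and $D'_{P'_j}$ kill $V_X$. They also kill $U_i$ for $i\ne j$, being monomials of other minimal nonfaces. Their difference kills $U_j$ by Proposition~\ref{prop_compare}(2). Hence $D'_{P'_j}V_\cc=D_{P_j}V_\cc$.

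Write $e'=gD'_{P'_j}$. Since $e'V_\cc\ne0$, the element $g$ is a nonzero class of degree $k-p_j$ on the subvariety $V(P_j)$ of $X_\cc$. This subvariety is smooth of dimension $n-p_j$, and $g$ is killed on it by $\omega^{n-2k+1}$. But $\omega$ is ample on $X_\cc$, so $\omega^{n-2k+p_j}$ is injective in that degree. This contradiction completes Step 2.

\smallskip\noindent\emph{Step 3: $\Theta=\Theta'$.} Put $\Delta=\Theta-\Theta'$. For a maximal cone $\sigma$ of $X$, let $(C_{\sigma,b})_{b\notin\sigma}$ be the basis of $L^\vee$ dual to $(D_b)_{b\notin\sigma}$. The class $c_1+\xi$ is a positive combination of these $D_b$. So $C_{\sigma,b}$ is a wall on the ray of Step 2 for the index $b$, and
\begin{equation}\label{eq_fund}
\Delta(C_{\sigma,b},C_{\sigma,b})=0 .
\end{equation}
Let $\gamma$ be the invariant curve $V(\sigma\setminus\{j\})$. Let $\sigma'=(\sigma\setminus\{j\})\cup\{b_0\}$ be its other fixed point, so that $\gamma=C_{\sigma,b_0}$. We claim that $\Delta(C_{\sigma,b},\gamma)=0$ for all $b\notin\sigma$.

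For $b=b_0$ this is \eqref{eq_fund}. For $b\ne b_0$, put $\lambda=D_j\cdot C_{\sigma,b}$. If $\lambda\ne0$, then $C_{\sigma',b}=C_{\sigma,b}-\lambda\gamma$, and the claim follows from \eqref{eq_fund} applied to these three classes. If $\lambda=0$, then $\gamma$ lies in the variety $Z=V(T\setminus\{b\})$ of the wall $C_{\sigma,b}$, and Proposition~\ref{prop_compare}(3) applies.

Thus $\Delta(\,\cdot\,,\gamma)=0$. The invariant curves span $L^\vee$, so $\Delta=0$.

\smallskip\noindent\emph{Step 4: the weights agree.} A segment from $c_1$ to a general point crosses only walls of positive degree. By Step 3 and \eqref{eq_uncommon}, all its crossings are common. Hence $X$ and $Y$ have the same effective cone and the same function $\vol$. For $y$ in the interior of the dual cone,
\[
\prod_i\frac1{D_i\cdot y}=\int_{L_\R}\vol(x)\exp(-x\cdot y)\,dx=\prod_j\frac1{D'_j\cdot y}.
\]
The weights are primitive vectors in a common pointed cone. By unique factorization, $D'_i=D_i$ for all $i$ after renumbering.

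So the ray generators of $X$ and $Y$ satisfy the same integral relations, and $v_i\mapsto v_i'$ extends to an isomorphism of lattices. The fan of a Fano manifold is the face fan of the convex hull of its ray generators, so this is an isomorphism of fans. The resulting isomorphism of toric varieties agrees with $\varphi$ on the $D_i$, and these generate the cohomology ring.
\end{proof}

\begin{remark}
Neither ``Fano'' nor ``integral'' can be dropped. The Hirzebruch surfaces $\mathcal H_0$ and $\mathcal H_2$ admit a $c_1$-preserving isomorphism of integral cohomology rings \cite{CLMP1}, although $\mathcal H_0$ is unimodular and has no curve of degree one. The Fano surfaces $\mathcal H_0$ and $\mathcal H_1$ admit one over $\Q$. Thus Theorem~\ref{thm_gap} depends on the integrality of $\pi$.
\end{remark}

\begin{remark}\label{rem_limit}
Without unimodularity, the models met along our paths can be singular. A wall of positive degree may then have $p=q$, and the argument of Proposition~\ref{prop_compare}(1) does not detect it. The same phenomenon obstructs Lemma~\ref{lem_simple}. For this reason we do not obtain Conjecture~\ref{conj} in general. Nor do we obtain it when $X$ is unimodular and contains a curve of degree one while $Y$ is arbitrary.
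\end{remark}

\end{document}
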